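\documentclass[twocolumn,amsfonts,amssymb,prl,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Two-Sided Entropy Determination Out of Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\bf
Imaging of individual degrees of freedom has made configurational entropy accessible by counting, in artificial spin ice\cite{lammert} and in many driven and jammed materials\cite{perspective}. Counting bounds the entropy only from above, however, because correlations too wide for the observed cluster are scored as disorder. Converging lower bounds from cluster data have required an equilibrium or spatially Markov state\cite{schlijper-smit,marcus-pavlov}. Here, we derive lower bounds for every translation-invariant lattice state that evolves by finite-range stochastic moves, without assuming detailed balance, stationarity or decay of correlations. They need only cluster statistics and local rates. For a state prepared from a polarized array in time $t$, the upper and lower bounds from clusters of width $L$ differ by $O((1+t)/L)$. For any steady state, the best bounds differ by exactly the density of information that the dynamics never forgets, and no local observation of finite duration and precision can certify a smaller gap.
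}

\medskip

Let spins $\sigma_x$, each with $q$ values, occupy the sites of $\mathbb Z^d$ in a translation-invariant state $P$. For artificial spin ice a site is a unit cell, with $q=8$ on the honeycomb lattice and $q=4$ on the square lattice. Write $P_\Lambda$ for the distribution of the spins $\sigma_\Lambda$ in a region $\Lambda$, $S(\Lambda)$ for its Shannon entropy, and $s=\lim S(\Lambda)/|\Lambda|$ for the entropy density. Logarithms are natural unless bits are specified. Lammert {\it et al.}\cite{lammert} bounded $s$ by conditional entropies of a small cluster $\Gamma$. The simplest version is
\beq
s\le U_\Gamma=S(\sigma_0|\sigma_{\Gamma^-}),
\label{upper}
\eeq
where $\Gamma^-$ is the part of $\Gamma$ preceding the origin in lexicographic order. These bounds decrease to $s$, but agreement among several clusters cannot show that the limit is near. A large patch of $P$, repeated periodically with a random offset, has almost the same cluster statistics as $P$ and has zero entropy density.

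Later nonequilibrium methods use data compression\cite{martiniani,avinery}, correlation functions\cite{ariel}, kinetic coefficients\cite{sorkin} or machine learning\cite{nir,gelman}. They too give upper bounds, or estimates without a guaranteed error\cite{perspective}. Two-sided results are available in two narrower settings. With a generative model of the whole system, entropies can be bracketed using forward and reverse conditional distributions\cite{sohl,saad}. In equilibrium, Schlijper and Smit\cite{schlijper-smit} paired conditional entropies with cluster-variation formulas, and Marcus and Pavlov\cite{marcus-pavlov} gave bounds for Markov random fields that converge exponentially under strong spatial mixing. Their lower bound depends on a shell of spins screening its interior exactly. Driven states need not screen, even approximately, on any fixed length scale\cite{chen-grover}.

We replace screening by locality of the dynamics. A {\it move} $\alpha$ adds a fixed pattern, modulo $q$, to the spins near an anchor site, taking $\sigma$ to $\sigma^\alpha$. It occurs at a rate $c_\alpha(\sigma)\in[0,\bar c]$, which may depend piecewise continuously on time. Pattern and rate involve only the cube $N_\alpha$ of radius $r\ge1$ about the anchor. Every site anchors translates of the same $k$ kinds of move. This covers spin flips and particle exchanges, with or without driving, conservation laws, kinetic constraints or reverse moves.

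The idea is that local moves erode hidden correlations and so produce entropy that the cluster does not see. The entropy balance limits this hidden production, and therefore limits the correlations. Three cluster quantities, $F$, $h$ and $\kappa$, make the idea precise. The first is the rate of entropy change apparent to the cluster:
\beq
F=\sum_\alpha w_\alpha F_\alpha(\Gamma),\quad
F_\alpha(\Gamma)=\Big\langle c_\alpha\ln\frac{P_\Gamma(\sigma)}{P_\Gamma(\sigma^\alpha)}\Big\rangle .
\label{Fdef}
\eeq
The sum runs over moves with $N_\alpha\subset\Gamma$, with any weights $w_\alpha\ge0$ that total one for each kind of move.

For the second, choose a core $A\subset\Gamma$ and a cube $B\subset A$. When the lattice is tiled by translates of $B$, the core must avoid all tiles lexicographically earlier than $B$. The choice $B=A$ is allowed. Group the cluster configurations into {\it sectors}, labelled by a function $\zeta(\sigma_\Gamma)$ that determines $\sigma_{\Gamma\setminus A}$. Usually $\zeta$ is just $\sigma_{\Gamma\setminus A}$; under a conservation law it should also record the charge in the core. Then set
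\beq
h=S(\sigma_B|\zeta)/|B|.
\eeq

The third is a mixing rate within sectors. With $\Psi(x,y)=x\ln(x/y)-x+y\ge0$, call $\kappa\ge0$ {\it admissible} if
\begin{multline}
\sum_\alpha w_\alpha\big\langle c_\alpha\Psi\big(f(\sigma),f(\sigma^\alpha)\big)\big\rangle\\
\ge\frac{\kappa}{|B|}\Big\langle f\ln\frac{f}{\av{f|\zeta}}\Big\rangle
\label{lsi}
\end{multline}
for every function $f\ge0$ of $\sigma_\Gamma$, where $\av{f|\zeta}$ is the conditional mean. This is a logarithmic Sobolev inequality of modified type\cite{bobkov-tetali}. It involves only the cluster distribution and the rates, so it is not a hypothesis about the infinite system. The value $\kappa=0$ is always admissible, and the Methods section gives explicit positive values.

Our main inequality is that, for every translation-invariant initial state and every bounded admissible $\kappa(t)$,
\beq
\frac{ds}{dt}\ge F+\kappa\,(h-s).
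\label{main}
\eeq
It is meant in the integrated sense
\beq
s(t)\ge e^{-K(0)}s(0)+\int_0^t e^{-K(t')}(F+\kappa h)\,dt',
\label{integrated}
\eeq
with $K(t')=\int_{t'}^t\kappa$. An unknown $s(0)$ may be replaced by zero. In a steady state of time-independent rates, it follows that $F\le0$ and, for $\kappa>0$,
\beq
h+F/\kappa\;\le\; s\;\le\; U_\Gamma .
\label{steady}
\eeq

As an illustration, suppose that islands flip one at a time and take the core to be one island. Let $\eta$ be the configuration of the neighbors that set its rates $c_\up$ and $c_\dn$ for leaving each orientation. Let $p_\up$ and $p_\dn$ be the probabilities of the orientations given $\eta$. Then Eq.~(\ref{main}) holds for the entropy per island, with
\begin{align}
h&=S(\sigma_{\rm island}|\eta),\qquad
\kappa=\min_\eta\big(\sqrt{c_\up}+\sqrt{c_\dn}\big)^2,\nonumber\\
F&=\sum_\eta J_\eta\ln\frac{p_\up}{p_\dn},\quad
J_\eta=P(\eta)(c_\up p_\up-c_\dn p_\dn).
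\label{island}
\end{align}
Here $h$ and $F$ are averaged, and $\kappa$ is minimized, over the islands of a unit cell. If only islands sharing a vertex affect one another, the data required are the 5-island honeycomb and 7-island square histograms used in Ref.~\onlinecite{lammert}.

In a steady state, the entropy delivered to the surroundings per unit time is $\sum J_\eta\ln(c_\up/c_\dn)$, while the production visible in the cluster is $\sum J_\eta\ln(c_\up p_\up/c_\dn p_\dn)$. Their difference, the hidden production, is $-F$. For an Ising chain whose alternate spins touch baths at zero and infinite temperature\cite{racz-zia}, three-spin statistics give $0.898\le s\le0.952$ bit/spin (Supplementary Information \S3).

We next determine how far larger clusters can close the gap. Let $\Gamma_L$ be the cube of radius $L+r$ about the origin. Let $U_L$ be its upper bound (\ref{upper}), and let $F^{(L)}$ be the value of $F$ with all weight on the moves anchored at the origin. Throughout, $C$ denotes constants depending only on $d$, $q$, $k$, $r$ and $\bar c$. If the sites are initially independent, as in a fully polarized array, then for every protocol
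\beq
U_L-\frac{C(1+t)}{L}\le s(0)+\int_0^t\!F^{(L)}dt'\le s(t)\le U_L ,
\label{prepared}
\eeq
with $U_L$ evaluated at time $t$. Images taken during the preparation therefore determine the final entropy density, even if the protocol crosses a transition or ends in a jammed state.

In a steady state, the hidden production always vanishes for large clusters, however strong the dissipation:
\beq
-C/L\le F^{(L)}\le0 .
\label{hidden}
\eeq
For a Gibbs state with bounded finite-range interactions, $F$ stops changing once the cluster is wide enough, so it is then exactly zero. With $B$ the origin and $A$ the part of a surrounding cube that does not precede it, the lower bound (\ref{steady}) then reduces to that of Marcus and Pavlov\cite{marcus-pavlov}.

For a general steady state, the limit of the lower bounds has a dynamical meaning. Define
\beq
s_t=\lim_{\Lambda\nearrow\infty}\frac{S(\sigma_\Lambda(t)|\sigma(0))}{|\Lambda|},\qquad
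m=s-\lim_{t\to\infty}s_t .
\label{memory}
\eeq
The {\it memory density} $m$ is the information per site about the initial configuration that survives forever. (A related storage capacity was studied for the kinetic Ising model in Ref.~\onlinecite{goldfeld}.) We prove in Supplementary Information \S2 that, for every dynamics of the kind above and each of its translation-invariant steady states,
\beq
\sup\,(h+F/\kappa)=s-m .
\label{exact}
\eeq
The supremum is over clusters, cores, sectors, weights and admissible $\kappa>0$. So the bounds meet precisely when $m=0$. That is the case for finite-range Gibbs states with positive flip rates, at any positive temperature. It is also the case for the upper steady state of any attractive spin system, such as the active state of the contact process. When $m>0$, the limiting gap between two static quantities measures the permanently stored information.

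The value $s-m$ is optimal. Given a finite region, a duration $T$ and a tolerance $\delta>0$, there is another translation-invariant initial state with two properties under the same rates. The distribution of its entire history in that region is within total variation distance $\delta$ of the steady one. Its entropy density at time $T$ is at most $s-m+\delta$. Hence no method valid for all translation-invariant initial states can certify more than $s-m$ from local observations of finite duration and precision. Equation~(\ref{integrated}) is valid for all such states and approaches that value.

The proof of Eq.~(\ref{exact}) uses very large clusters. Pairs of images give a much better guarantee. Regard $(\sigma_x(t),\sigma_x(0))$ as one spin whose second component never changes. Its $F^{(L)}$ obeys
\beq
s_t-\frac{C(1+t)}{L}\le\int_0^tF^{(L)}_{\rm pair}\,dt'\le s .
\label{pair}
\eeq
If $s-s_t$ decays exponentially, taking $t\propto\ln L$ gives a lower bound with error $O(\ln L/L)$.

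The same reasoning can validate a model. Lammert {\it et al.} estimated the relative entropy density $s(P\|Q)$ of their arrays with respect to a maximum entropy state $Q$, and noted that their technique does not bound it. Consider a steady state of single flips and a Gibbs model $Q$ in which each island interacts only with those in $\eta$. Let $\Delta=\av{\ln[P(\sigma_{\rm island}|\eta)/Q(\sigma_{\rm island}|\eta)]}$ be the local misfit, averaged over the unit cell. Suppose the {\it model} satisfies approximate tensorization of entropy with constant $C_Q$ (see Methods), as it does at sufficiently weak coupling\cite{caputo}. Then, per island,
\beq
s(P\|Q)\le C_Q\,(\Delta-F/\kappa).
\label{relative}
\eeq
The right side uses only the smallest clusters and vanishes when the model is correct.

Several ingredients are borrowed. Monotone finite-volume entropy balances go back to Holley and Stroock\cite{holley,holley-stroock}. They have been applied to irreversible dynamics with a Gibbs or product invariant state\cite{jahnel,marcovici}, whereas our argument needs no reference state. That coarse-graining hides entropy production is standard\cite{esposito}. Small entropy production has been shown to imply approximate screening for metastable thermal states\cite{bergamaschi}. Closest to our use of Eq.~(\ref{lsi}), Gopalakrishnan\cite{gopalakrishnan} relates conditional mutual information in steady states to the violation of detailed balance, assuming full support and uniform relaxation of blocks with frozen surroundings. Our bounds involve only the hidden part of the production, which is why they can converge far from equilibrium. We know of no earlier form of Eq.~(\ref{main}) or Eq.~(\ref{exact}).

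We have not reanalyzed any experiment. A frozen array has $m=s$, so final images alone, such as those of Ref.~\onlinecite{lammert}, support no positive lower bound. Images are needed during demagnetization, or of thermally active arrays\cite{farhan}. Supplementary Information \S1 treats sampling error, unknown rates, dipolar tails and quenched disorder. The last two leave the bounds valid after a correction, but are not covered by the convergence results.

\section{Methods}

We use the chain rule, the log-sum inequality and the fact that conditioning reduces entropy\cite{cover-thomas}. For a configuration $a$ of a finite region $\Lambda$, let $j_\alpha(a)=\av{c_\alpha\mathbf 1_{\sigma_\Lambda=a}}$. The master equation is $\dot P_\Lambda(a)=\sum_\alpha[j_\alpha(a^{-\alpha})-j_\alpha(a)]$, where $-\alpha$ undoes the pattern of $\alpha$. Only the finitely many moves that alter $\Lambda$ contribute. Multiplying by $-\ln P_\Lambda(a)$ and summing gives
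\beq
\frac{dS(\Lambda)}{dt}=\sum_\alpha F_\alpha(\Lambda).
\label{balance}
\eeq
Zero probabilities cause no difficulty. The outflow from $a$ is at most a constant times $P_\Lambda(a)$, so this probability can vanish only on an initial time interval, during which the inflow vanishes too. Thus $S(\Lambda)$ is continuous, and Eq.~(\ref{balance}) holds with finite terms except at isolated times.

Each term satisfies
\beq
-\bar c\le F_\alpha(\Lambda)\le F_\alpha(\Lambda')+\bar c
\qquad(\Lambda\subset\Lambda'),
\label{monotone}
\eeq
and the last $\bar c$ may be dropped if $N_\alpha\subset\Lambda$. The first inequality follows from $\ln x\ge-1/x$. For the second, put $\tilde c=\av{c_\alpha|\sigma_\Lambda}$ and write
\[
F_\alpha(\Lambda)+\Big\langle\tilde c\ln\frac{\tilde c}{\bar c}\Big\rangle
=\sum_a j_\alpha(a)\ln\frac{j_\alpha(a)}{\bar c\,P_\Lambda(a^\alpha)} .
\]
The right side is nondecreasing in $\Lambda$ by the log-sum inequality. The average on the left lies in $[-\bar c,0]$, and is independent of $\Lambda$ once $N_\alpha\subset\Lambda$.

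Now let $\Lambda\supset\Gamma$. Write $\xi=\sigma_{\Lambda\setminus\Gamma}$ for the unseen spins, and put $f_\xi(\sigma_\Gamma)=P(\xi|\sigma_\Gamma)$. A move with $N_\alpha\subset\Gamma$ neither changes nor depends on $\xi$. Since $P_\Lambda=P_\Gamma f_\xi$ and $\sum_\xi f_\xi=1$,
\beq
F_\alpha(\Lambda)-F_\alpha(\Gamma)
=\sum_\xi\big\langle c_\alpha\Psi\big(f_\xi(\sigma),f_\xi(\sigma^\alpha)\big)\big\rangle .
\label{excess}
\eeq
Apply Eq.~(\ref{lsi}) to each $f_\xi$. The averages on its right side add up to a conditional mutual information,
\begin{align*}
I(\sigma_\Gamma:\xi|\zeta)&\ge S(\sigma_B|\zeta)-S(\sigma_B|\zeta,\xi)\\
&\ge |B|h-S(\sigma_B|\sigma_{\Lambda\setminus A}).
\end{align*}
The last step holds because $\zeta$ and $\xi$ determine $\sigma_{\Lambda\setminus A}$. Therefore
\beq
\sum_\alpha w_\alpha F_\alpha(\Lambda)\ge F+\kappa h-\frac{\kappa}{|B|}S(\sigma_B|\sigma_{\Lambda\setminus A}).
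\label{local}
\eeq

Take $\Lambda$ to be a large cube and sum Eq.~(\ref{local}) over the $n$ translates $\Gamma+x$ inside it. On the left, every move receives total weight one, except for $o(|\Lambda|)$ moves near the boundary with weights in $[0,1]$. By Eqs.~(\ref{balance}) and (\ref{monotone}), the left side is at most $dS(\Lambda)/dt+o(|\Lambda|)$. On the right, divide the cubes $B+x$ into $|B|$ families, each belonging to one tiling. Within a family, $\Lambda\setminus(A+x)$ contains all members earlier than $B+x$. By the chain rule, the conditional entropies of that family total at most $S(\Lambda)$. Hence
\beq
\frac{dS(\Lambda)}{dt}\ge n(F+\kappa h)-\kappa S(\Lambda)-o(|\Lambda|),
\label{finite}
\eeq
uniformly in time. Integrating, dividing by $|\Lambda|$ and using $n/|\Lambda|\to1$ proves Eq.~(\ref{integrated}).

To find an admissible $\kappa$, view the configurations of positive probability in each sector as the nodes of a resistor network. Whenever $\sigma$ and $\sigma^\alpha$ are nodes of the same sector, join them by a conductance $w_\alpha c_\alpha(\sigma)P(\sigma|\zeta)$. If $R$ bounds the effective resistance between any two nodes of the same sector, then
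\beq
\kappa=|B|/(4R)
\label{resistance}
\eeq
is admissible. Indeed, $\ln\sqrt{x/y}\ge1-\sqrt{y/x}$ gives $\Psi(x,y)\ge(\sqrt x-\sqrt y)^2$. Let $V$ be the range of $\sqrt f$ over the nodes of a sector. Conditional on that sector, the left side of Eq.~(\ref{lsi}) is at least the power dissipated by the potential $\sqrt f$, which is at least $V^2/R$. With $\bar f$ the mean in that sector, $\ln x\le x-1$ bounds the average on the right by
\[
\frac{\av{(f-\bar f)^2|\zeta}}{\bar f}
\le V^2\,\frac{\av{(\sqrt f+\sqrt{\bar f})^2|\zeta}}{\bar f}\le4V^2 .
\]

For a single island a better constant is available. Fix $\eta$ with $0<p_\up<1$, since otherwise the right side of Eq.~(\ref{lsi}) receives no contribution. Scale $f$ to have mean one given $\eta$, and put $y=p_\up f(\up)$. The two sides of Eq.~(\ref{lsi}) are then the amounts by which
\[
\phi(y)=[c_\up y-c_\dn(1-y)]\ln\frac{y}{1-y}
\]
and $\kappa[y\ln y+(1-y)\ln(1-y)]$ exceed their tangents at $y=p_\up$. It suffices to compare second derivatives, and
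\[
y(1-y)\phi''(y)=\frac{c_\up}{1-y}+\frac{c_\dn}{y}\ge\big(\sqrt{c_\up}+\sqrt{c_\dn}\big)^2 .
\]
Equation (\ref{local}) used no lattice structure, so it applies to each island and its own flip. Summing over islands $i$ with $\sum_iS(\sigma_i|\sigma_{\Lambda\setminus i})\le S(\Lambda)$ gives Eq.~(\ref{finite}) for the quantities (\ref{island}).

Convergence requires an inequality in the other direction. Let $\Lambda$ be a cube of side $L$. All moves altering it are anchored in the concentric cube of side $L+2r$, and $\Lambda\subset\Gamma_L+x$ for each anchor $x$ there. At most $CL^{d-1}$ moves with such anchors fail to have $N_\alpha\subset\Lambda$. Equations (\ref{balance}) and (\ref{monotone}) give
\beq
\frac{dS(\Lambda)}{dt}\le(L+2r)^dF^{(L)}+CL^{d-1}.
\label{converse}
\eeq
In a steady state the left side vanishes, proving Eq.~(\ref{hidden}). In general, we integrate and use $0\le S(\Lambda)\le L^d\ln q$ to get
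\beq
\int_0^tF^{(L)}dt'\ge\frac{S(\Lambda)|_t-S(\Lambda)|_0}{L^d}-\frac{C(1+t)}{L}.
\label{converse-int}
\eeq
For independent initial sites, $S(\Lambda)|_0=L^ds(0)$, while the chain rule gives $S(\Lambda)|_t\ge L^dU_L$. Together with Eq.~(\ref{integrated}) at $\kappa=0$, this proves Eq.~(\ref{prepared}).

For the paired spins, the numerator in Eq.~(\ref{converse-int}) is $S(\sigma_\Lambda(t)|\sigma_\Lambda(0))$, which is at least $L^ds_t$ by subadditivity. The entropy density of the pairs starts at $s$ and never exceeds $2s$, so Eq.~(\ref{integrated}) at $\kappa=0$ bounds the integral above by $s$. This proves Eq.~(\ref{pair}).

Finally, let $Q^\Lambda$ be the free-boundary Gibbs distribution of the model on a cube. Approximate tensorization means that, for all cubes and all distributions $P_\Lambda$,
\[
S(P_\Lambda\|Q^\Lambda)\le C_Q\sum_i
\Big\langle\ln\frac{P(\sigma_i|\sigma_{\Lambda\setminus i})}{Q^\Lambda(\sigma_i|\sigma_{\Lambda\setminus i})}\Big\rangle_P .
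\]
Islands near the boundary contribute $o(|\Lambda|)$. Each interior island contributes its misfit plus $S(\sigma_i|\eta)-S(\sigma_i|\sigma_{\Lambda\setminus i})$. Summing Eq.~(\ref{local}) with $dS(\Lambda)/dt=0$ shows that these differences average to at most $-F/\kappa+o(1)$. Since $\ln Q^\Lambda$ differs from the logarithm of the marginal $Q_\Lambda$ only by a surface term, Eq.~(\ref{relative}) follows.

\section*{Supplementary Information 1: Limited data and uncertain rates}

\subsection*{Sampling error}

The logarithms in $F$ are sensitive to rarely seen configurations. The bound can instead be written as the mean of a fixed observable, as in variational estimates of entropy production\cite{aguilera}. Choose a strictly positive trial distribution $\hat P$ on $\Gamma$, for example a smoothed histogram from separate data. Let $\kappa$ satisfy Eq.~(\ref{lsi}) with averages taken in $\hat P$, and define
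\begin{align*}
g_0(\sigma)&=\sum_\alpha w_\alpha c_\alpha(\sigma)\Big[1+\ln\frac{\hat P(\sigma)}{\hat P(\sigma^\alpha)}\Big]\\
&\quad-\sum_\alpha w_\alpha c_\alpha(\sigma^{-\alpha})\frac{\hat P(\sigma^{-\alpha})}{\hat P(\sigma)},\\
g(\sigma)&=g_0(\sigma)-\frac{\kappa}{|B|}\ln\hat P(\sigma_B|\zeta).
\end{align*}
Apply Eq.~(\ref{lsi}) to $f_\xi=P(\sigma_\Gamma,\xi)/\hat P(\sigma_\Gamma)$ and sum over $\xi$. The left side becomes $\sum w_\alpha F_\alpha(\Lambda)-\av{g_0}_P$. The right side becomes $\kappa/|B|$ times
\[
\Big\langle\ln\frac{P(\sigma_\Gamma|\zeta,\xi)}{\hat P(\sigma_\Gamma|\zeta)}\Big\rangle_P
\ge-\av{\ln\hat P(\sigma_B|\zeta)}_P-S(\sigma_B|\zeta,\xi),
\]
because marginalizing reduces relative entropy. So Eq.~(\ref{local}), and hence Eq.~(\ref{integrated}), holds with $\av{g}_P$ in place of $F+\kappa h$. The two agree when $\hat P=P_\Gamma$.

This form is linear in the data. If $\bar g$ is the mean of the spatial averages of $g$ in $M$ independent images of a steady state, Hoeffding's inequality gives
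\[
\kappa s\ge\bar g-(\max g-\min g)\sqrt{\frac{\ln(1/\delta)}{2M}}
\]
with probability at least $1-\delta$. Correlations within an image may be arbitrary.

\subsection*{Unknown rates}

Suppose that we know only the range $r$, which transitions are allowed, and that their rates lie in $[c_0,\bar c]$ with $c_0>0$. A value of $\kappa$ computed with all allowed rates equal to $c_0$ is admissible for the true rates. In a steady state, the true rates also solve the linear equations $\dot P_\Lambda=0$ for a cube of side $L$. For $L\ge2r$, the coefficients of these equations are determined by $P_{\Gamma_L}$.

For $\Gamma\supset\Gamma_L$, minimizing $F$ over all such rates is a linear program, and its value can replace $F$ in Eq.~(\ref{steady}). (The same equations have been used to bound probabilities when the rates are known\cite{cho}.) The lower bound in Eq.~(\ref{hidden}) used stationarity only through these equations, so it holds for every feasible set of rates. The sectors constructed in \S2 depend on the rates only through the allowed transitions and $\bar c$. Thus Eq.~(\ref{exact}) remains true without measured rates.

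\subsection*{Imperfect locality}

Let the true rates depend also on distant spins or unobserved disorder, with the process still statistically translation invariant. Suppose $c^-_\alpha\le c_\alpha\le c^+_\alpha\le\bar c$, where $c^\pm_\alpha$ depend only on $\sigma_\Gamma$. Equation (\ref{balance}) and the bound $F_\alpha\ge-\bar c$ are unchanged, and $F$ is determined by cluster probabilities and transition frequencies.

With $y=f_\xi(\sigma^\alpha)/f_\xi(\sigma)$, the left side of Eq.~(\ref{excess}) is $-\av{c_\alpha\ln y}$. The part $c_\alpha^-$ of the rate gives the right side as before. Since $-\ln y\ge1-y$ and $\av{y|\sigma_\Gamma}\le1$, the remainder is at least
\[
\av{c_\alpha-c^-_\alpha}-\av{(c^+_\alpha-c^-_\alpha)y}\ge-\av{c^+_\alpha-c_\alpha}.
\]
Hence Eq.~(\ref{integrated}) holds with $\kappa$ computed from $c^-_\alpha$, and with $F$ reduced by $\sum w_\alpha\av{c^+_\alpha-c_\alpha}$.

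\section*{Supplementary Information 2: Entropy and memory of steady states}

Here we prove Eq.~(\ref{exact}), its optimality, and the stated criteria for $m=0$. By subadditivity, the limit defining $s_t$ exists and is the infimum over cubes. Conditioning on an intermediate configuration and using the Markov property in time shows that $s_t$ is nondecreasing. Thus $s_t$ increases to $s-m$.

\subsection*{The lower bounds never exceed $s-m$}

Let $\tau=\sigma_{\Lambda'}(0)$ for any finite region $\Lambda'$. No move changes or depends on this record. We can therefore repeat the derivation of Eq.~(\ref{finite}) for the joint distribution of $\sigma_\Lambda(t)$ and $\tau$, including $\tau$ among the unseen variables $\xi$. The result is Eq.~(\ref{finite}) with $S(\sigma_\Lambda(t)|\tau)$ in place of $S(\Lambda)$. The quantities $F$, $h$ and $\kappa$ keep their steady values, and the error is uniform in $\Lambda'$. Integrate, then let $\Lambda'$ and afterwards $\Lambda$ grow. This gives
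\[
s_t\ge(1-e^{-\kappa t})(h+F/\kappa),
\]
and $t\to\infty$ yields $h+F/\kappa\le s-m$.

\subsection*{The lower bounds approach $s-m$}

It is enough to approach $s_t$ for each fixed $t$. We must find sectors that mix at a rate independent of the cluster size and still contain nearly all the entropy generated in time $t$.

We use Harris's graphical construction\cite{harris,liggett}. Each move has an independent Poisson clock of rate $\bar c$. Each ring carries a uniform random number $u\in[0,1]$, and the move is executed if $u\bar c<c_\alpha(\sigma)$. Call two rings {\it linked} if their cubes $N_\alpha$ overlap. Unlinked rings commute. A {\it chain} is a time-ordered sequence of successively linked rings in $[0,t]$. The expected number of chains of $j$ rings that begin or end at a given anchor is at most $(Ct)^j/j!$. So each final spin depends on finitely many rings, and the probability that such a chain spans a distance $D$ is $O(e^{-D})$ at fixed $t$.

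Let $B=A$ be a cube of side $\ell$. Let $A''\subset A'\subset A$ be concentric cubes, each obtained from the next by removing a margin of width $\lceil\sqrt\ell\,\rceil$. Take $\Gamma=\bigcup_{x\in A}(\Gamma_L+x)$, with $w_\alpha=1/|A|$ for moves anchored in $A$. By Eqs.~(\ref{monotone}) and (\ref{hidden}),
\beq
F\ge F^{(L)}\ge-C/L .
\label{Fsmall}
\eeq

Put $\lambda=k\bar c\,t|A|$ and $\epsilon=e^{-\lambda}q^{-|A|}/\ell$. Call a configuration of $\Gamma$ {\it common} if it has positive probability and $P(\sigma_A|\sigma_{\Gamma\setminus A})\ge\epsilon$, and {\it rare} otherwise. The rare ones have total probability at most $q^{|A|}\epsilon=e^{-\lambda}/\ell$. Join two common configurations if a move with $N_\alpha\subset A$ and nonzero rate takes one to the other. The sectors are the connected components, with each rare configuration forming a sector by itself.

Within its sector, each common configuration has conditional probability at least $\epsilon$. A sector therefore has at most $1/\epsilon$ nodes. Each of the links just described has conductance at least $c_0\epsilon/|A|$, where $c_0>0$ is a lower bound on the nonzero rates. Hence we may take $R=|A|/(c_0\epsilon^2)$, and by Eq.~(\ref{resistance})
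\beq
\kappa=c_0\epsilon^2/4
\label{kappa-uniform}
\eeq
is admissible for every $L$.

It remains to bound $h$. Start the process in the steady state and let $\Pi$ be the set of rings anchored in $A$. Their number is Poisson with mean $\lambda$. For $\Sigma\subset\Pi$, let $\sigma[\Sigma]$ be the configuration of $\Gamma$ at time $t$ when the rings in $\Sigma$ are deleted. For any nonnegative function $\chi$, Mecke's formula\cite{last-penrose} states that
\[
\Big\langle\sum_{\Sigma\subset\Pi,\ |\Sigma|=j}\chi(\Pi\setminus\Sigma)\Big\rangle
=\frac{\lambda^j}{j!}\av{\chi(\Pi)} .
\]
Apply it at fixed $\sigma(0)$ and fixed outside rings, average over these, and sum over $j$. The expected number of sets $\Sigma$ for which $\sigma[\Sigma]$ is rare is then $e^\lambda P({\rm rare})\le1/\ell$.

Let $\Pi'$ be the rings anchored in $A'$. Let $\Pi^+\supset\Pi'$ be all rings on chains that begin in $\Pi'$. Let $G$ be the event that every $\sigma[\Sigma]$ is common and every ring of $\Pi^+$ has $N_\alpha\subset A$. By the preceding estimates, $P(G)\to1$ as $\ell\to\infty$, uniformly in $L$.

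Suppose $G$ occurs. No ring outside $\Pi^+$ is linked to an earlier ring of $\Pi^+$, so the rings of $\Pi^+$ can be postponed until all others have acted. Start from $\sigma[\Pi^+]$ and restore these rings one at a time in their original order. Every step either does nothing or makes a move with $N_\alpha\subset A$ and nonzero rate. Every configuration visited has the form $\sigma[\Sigma]$, so is common. The path ends at $\sigma_\Gamma(t)$. Restoring only $\Pi^+\setminus\Pi'$ gives a similar path ending at $\sigma[\Pi']$. Thus $\sigma_\Gamma(t)$ and $\sigma[\Pi']$ lie in the same sector.

On $G$, therefore, $\zeta$ at time $t$ is determined by the data $W$ consisting of $\sigma(0)$ and the rings anchored outside $A'$. Conditioning on $W$ and on whether $G$ occurs gives
\begin{align*}
S(\sigma_A(t)|\zeta)&\ge P(G)\,S(\sigma_A(t)|W,G)\\
&\ge S(\sigma_A(t)|W)-\ln2-P(G^c)|A|\ln q .
\end{align*}

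Let $Y$ be the configuration of $A''$ obtained from $\sigma(0)$ by applying $\Pi'$ alone. It equals $\sigma_{A''}(t)$ unless a chain leads from outside $A'$ to within distance $r$ of $A''$. That has vanishing probability as $\ell\to\infty$. By Fano's inequality\cite{cover-thomas}, exchanging $Y$ and $\sigma_{A''}(t)$ changes any conditional entropy by $o(|A|)$. Also $S(Y|W)=S(Y|\sigma(0))$, because $\Pi'$ is independent of $W$. Hence
\begin{align*}
S(\sigma_A(t)|W)&\ge S(Y|\sigma(0))-o(|A|)\\
&\ge S(\sigma_{A''}(t)|\sigma(0))-o(|A|)\\
&\ge|A''|s_t-o(|A|).
\end{align*}
So $h\ge s_t-o(1)$ as $\ell\to\infty$, uniformly in $L$. At fixed $\ell$, Eqs.~(\ref{Fsmall}) and (\ref{kappa-uniform}) give $F/\kappa\to0$ as $L\to\infty$. Taking $L$, then $\ell$, then $t$ to infinity completes the proof of Eq.~(\ref{exact}).

\subsection*{Optimality}

Draw a cube of side $M$ from the steady state, repeat it periodically, and shift it uniformly at random. The resulting initial state $P'$ is translation invariant and has finite total entropy. Its marginal on any fixed region tends to that of $P$ as $M\to\infty$.

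By the chain estimate, the history of a finite region up to time $T$ is determined by the rings and by the initial spins in a larger finite region, except on an event of arbitrarily small probability. That event does not depend on the initial state. So the distributions of local histories also converge in total variation.

Choose a cube $\Lambda$ and a finite region $\Lambda'$ such that
\[
S(\sigma_\Lambda(T)|\sigma_{\Lambda'}(0))<|\Lambda|(s_T+\delta)
\]
in the steady state. For large $M$ the same inequality holds under $P'$. Tile a large region by translates of $\Lambda$. Its entropy at time $T$ is at most the finite entropy of $\sigma(0)$ plus one such conditional entropy for each tile. The entropy density of the evolved state is therefore at most $s_T+\delta\le s-m+\delta$.

\subsection*{States without extensive memory}

First let $P$ be a Gibbs state with bounded finite-range interactions, and let every single flip have a positive rate. Use the same $A$, $\Gamma$ and weights as above, but take $\zeta=\sigma_{\Gamma\setminus A}$. The conditional probabilities in $A$ are bounded below independently of $L$, and so is the rate (\ref{resistance}). They depend on the exterior only through a factor $e^{O(\ell^{d-1})}$, so $h\ge s-O(1/\ell)$. Equation~(\ref{exact}) then gives $m=0$.

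Next, draw $\sigma(0)$ and $\sigma'(0)$ independently from any steady state and evolve them with shared clocks. Let $\delta_t$ be the probability that they disagree at a given site at time $t$. Since $\sigma'(t)$ is independent of $\sigma(0)$,
\[
S(\Lambda)\le S(\sigma_\Lambda(t)|\sigma(0))+S(\sigma'_\Lambda(t)|\sigma_\Lambda(t)).
\]
Fano's inequality at each site gives $s-s_t\le H(\delta_t)+\delta_t\ln q$, where $H$ is the binary entropy. Thus $m=0$ whenever $\delta_t\to0$. For the upper steady state of an attractive spin system, use the order-preserving coupling\cite{liggett}. Both copies lie below a third started with all spins up, whose magnetization converges to theirs. Hence $\delta_t\to0$.

\section*{Supplementary Information 3: A two-temperature chain}

Odd spins flip at rate $1/2$, and each even spin copies a randomly chosen neighbor at rate $1$. This is an extreme case of the model of R\'acz and Zia\cite{racz-zia}. In the steady state the odd spins are independent and unbiased, and the state is symmetric under spin reversal.

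Stationarity of the pair correlations gives $\av{\sigma_{-1}\sigma_2}=0$ and
\[
2\av{\sigma_0\sigma_1}=\tfrac12,\qquad 2\av{\sigma_0\sigma_2}=\av{\sigma_0\sigma_1}.
\]
So $\av{\sigma_0\sigma_1}=1/4$ and $\av{\sigma_0\sigma_2}=1/8$. A nearest-neighbor Markov state would have $1/16$ for the latter, so the neighbors of a spin do not screen it.

These correlations fix all distributions of three consecutive spins. A spin whose neighbors disagree is unbiased. The neighbors of an even spin agree with probability $1/2$, and it then matches them with probability $3/4$. For an odd spin the corresponding numbers are $9/16$ and $13/18$. In bits, Eq.~(\ref{island}) gives $\kappa=1$ and
\begin{align*}
h&=\tfrac12\big[\tfrac12+\tfrac12H(\tfrac34)+\tfrac7{16}+\tfrac9{16}H(\tfrac{13}{18})\big]\approx0.9113,\\
F&=\tfrac12\big[-\tfrac18\log_23+\tfrac18\log_2\tfrac{13}{5}\big]\approx-0.0129 .
\end{align*}
Conditioning each spin on its two predecessors gives the upper bound
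\[
h+\tfrac12\big[1+H(\tfrac9{16})\big]-H(\tfrac58)\approx0.9512 .
\]
Rounding outward, $0.898\le s\le0.952$ bit/spin.

\begin{thebibliography}{99}

\bibitem{lammert} P.~E.~Lammert, X.~Ke, J.~Li, C.~Nisoli, D.~M.~Garand, V.~H.~Crespi and P.~Schiffer, Nature Phys. {\bf 6}, 786 (2010); arXiv:1204.4930.

\bibitem{perspective} H.~Diamant and G.~Ariel, {\it Perspective: Measuring physical entropy out of equilibrium}, arXiv:2604.11953.

\bibitem{schlijper-smit} A.~G.~Schlijper and B.~Smit, J. Stat. Phys. {\bf 56}, 247 (1989).

\bibitem{marcus-pavlov} B.~Marcus and R.~Pavlov, {\it Computing bounds for entropy of stationary $\mathbb Z^d$ Markov random fields}, arXiv:1204.2612.

\bibitem{martiniani} S.~Martiniani, P.~M.~Chaikin and D.~Levine, Phys. Rev. X {\bf 9}, 011031 (2019).

\bibitem{avinery} R.~Avinery, M.~Kornreich and R.~Beck, Phys. Rev. Lett. {\bf 123}, 178102 (2019).

\bibitem{ariel} G.~Ariel and H.~Diamant, Phys. Rev. E {\bf 102}, 022110 (2020).

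\bibitem{sorkin} B.~Sorkin, H.~Diamant and G.~Ariel, Phys. Rev. Lett. {\bf 131}, 147101 (2023).

\bibitem{nir} A.~Nir, E.~Sela, R.~Beck and Y.~Bar-Sinai, Proc. Natl. Acad. Sci. USA {\bf 117}, 30234 (2020).

\bibitem{gelman} S.~D.~Gelman and G.~Cohen, {\it Nonequilibrium entropy from density estimation}, arXiv:2405.04877.

\bibitem{sohl} J.~Sohl-Dickstein, E.~A.~Weiss, N.~Maheswaranathan and S.~Ganguli, {\it Deep unsupervised learning using nonequilibrium thermodynamics}, arXiv:1503.03585.

\bibitem{saad} F.~A.~Saad, M.~Cusumano-Towner and V.~K.~Mansinghka, {\it Estimators of entropy and information via inference in probabilistic models}, Proc. AISTATS (2022).

\bibitem{chen-grover} Y.-H.~Chen and T.~Grover, {\it Markov length can diverge in systems whose universal physics is spatially Markovian}, arXiv:2610.11235.

\bibitem{bobkov-tetali} S.~G.~Bobkov and P.~Tetali, J. Theor. Probab. {\bf 19}, 289 (2006).

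\bibitem{racz-zia} Z.~R\'acz and R.~K.~P.~Zia, Phys. Rev. E {\bf 49}, 139 (1994).

\bibitem{goldfeld} Z.~Goldfeld, G.~Bresler and Y.~Polyanskiy, {\it Information storage in the stochastic Ising model}, arXiv:1805.03027.

\bibitem{caputo} P.~Caputo, G.~Menz and P.~Tetali, Ann. Fac. Sci. Toulouse Math. {\bf 24}, 691 (2015).

\bibitem{holley} R.~Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).

\bibitem{holley-stroock} R.~A.~Holley and D.~W.~Stroock, Commun. Math. Phys. {\bf 55}, 37 (1977).

\bibitem{jahnel} B.~Jahnel and C.~K\"ulske, {\it Attractor properties for irreversible and reversible interacting particle systems}, arXiv:1507.01244.

\bibitem{marcovici} I.~Marcovici and S.~Taati, {\it Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful}, arXiv:2605.16904.

\bibitem{esposito} M.~Esposito, Phys. Rev. E {\bf 85}, 041125 (2012).

\bibitem{bergamaschi} T.~Bergamaschi, C.-F.~Chen and U.~Vazirani, {\it A structural theory of quantum metastability: Markov properties and area laws}, arXiv:2510.08538.

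\bibitem{gopalakrishnan} S.~Gopalakrishnan, {\it Thermodynamic cost of locally maintaining a steady state}, arXiv:2610.38925.

\bibitem{farhan} A.~Farhan {\it et al.}, Phys. Rev. Lett. {\bf 111}, 057204 (2013).

\bibitem{aguilera} M.~Aguilera, S.~Ito and A.~Kolchinsky, Phys. Rev. Lett. {\bf 136}, 077101 (2026).

\bibitem{cho} M.~Cho, {\it Bootstrapping nonequilibrium stochastic processes}, arXiv:2505.13609.

\bibitem{harris} T.~E.~Harris, Ann. Probab. {\bf 6}, 355 (1978).

\bibitem{liggett} T.~M.~Liggett, {\it Interacting Particle Systems} (Springer, 1985).

\bibitem{last-penrose} G.~Last and M.~Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Ch.~4.

\bibitem{cover-thomas} T.~M.~Cover and J.~A.~Thomas, {\it Elements of Information Theory} (Wiley, 1991).

\end{thebibliography}

\end{document}
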